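# Counting the Unstable Modes of Non-Uniform Black Strings in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study spherically symmetric linear perturbations of non-uniform black strings in the full vacuum Einstein equations, in any dimension $D\ge5$ and without expanding in $1/D$. A weakly non-uniform string has no growing mode if it is lighter than the critical uniform string, and exactly one if it is heavier. The dynamical and thermodynamic critical dimensions therefore coincide exactly. At arbitrary non-uniformity, the number of growing modes equals the number of Euclidean negative modes, less one if the specific heat is negative. A string with $j$ periods has at least $2j-2$ growing modes, and at least $2j-1$ if its specific heat is positive. We also derive, in an adiabatic approximation, a closed formula for the slow quasinormal frequency in terms of static data. It reproduces the known large-$D$ frequency through next-to-next-to-leading order.

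## 1 Introduction and Summary

A black string on a sufficiently long circle is unstable to perturbations that break translation invariance [1]. At the Gregory-Laflamme (GL) threshold the growing mode becomes static, and a branch of non-uniform black strings (NUBS) splits off from the uniform ones (UBS) [2,3]. The instability can end on this branch only if the NUBS are themselves stable. This is hard to decide, since the backgrounds are not known in closed form and their perturbations do not separate.

The static properties are well understood. Sorkin [4] found that weakly non-uniform strings are heavier than the critical UBS for $D\le13$ and lighter for $D\ge14$. This was confirmed with a Landau-Ginzburg method [5] and in the $1/D$ expansion [6].

Less is known about the dynamics. Figueras, Murata and Reall [7] argued that weakly non-uniform strings in $D\le13$ violate a local Penrose inequality, and found numerical violations further along the branches. In the cases they expected to be stable, they could test only finite families of initial data. Emparan, Luna, Martínez, Suzuki and Tanabe [8] computed the lowest quasinormal frequency as an asymptotic series in $1/D$. It changes sign at $D=13.62$, to be compared with $13.65$ and $13.59$ from the mass and the entropy. The series deteriorates at the next order. As far as we know, no NUBS has been shown to be stable at finite $D$.

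### Approach and summary of results

We work with the exact equations and count modes instead of solving for them. Let $\mathcal N$ be the number of exponentially growing modes invariant under $SO(D-2)$. Let $n_E$ be the number of static Euclidean negative modes with the same symmetry, and $c_L=dM/dT$ the specific heat at fixed circle length. A string with $j$ periods is a $j$-fold copy of a solution on the fundamental branch [9]. In every $D\ge5$ we obtain the following.

- **Near the GL point**, as the non-uniformity grows at fixed circle length,
$$\mathcal N=\begin{cases}2j-2&\text{if the mass decreases,}\\ 2j-1&\text{if the mass increases.}\end{cases}\tag{1.1}$$
For $j=1$ this is the main conclusion of [8], now exact in $D$ and covering all spherically symmetric modes.

- **At any non-uniformity**,
$$\mathcal N=\begin{cases}n_E-1& c_L\le0,\\ n_E& c_L>0\text{ or }c_L=\infty.\end{cases}\tag{1.2}$$

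- **For every NUBS with $j$ periods**,
$$\mathcal N\ge2j-2,\qquad\text{and}\qquad\mathcal N\ge2j-1\quad\text{if }c_L>0.\tag{1.3}$$
Thus all multiple copies are unstable, and so are all NUBS with positive specific heat.

- **The slow mode** of a weakly non-uniform string behaves as $e^{\Omega t}$ with
$$\Omega=-\frac{16\,\kappa}{(D-2)(D-3)}\,\frac{\Delta S/S}{\lambda^2}\tag{1.4}$$
at leading order in the non-uniformity $\lambda$. Here $\kappa$ is the surface gravity and $\Delta S$ is the entropy excess over the UBS of equal mass.

Combined with the numerical negative modes of [7], these results establish the stability of the strongly non-uniform strings constructed there in $D=12,\dots,15$.

### Range of validity

We take as given that the static solutions exist and form smooth families with the asymptotics of section 2. We use the results of Hollands and Wald [10] and of Prabhu and Wald [11] stated in section 2.3. Those papers are written for asymptotically flat black holes and note that the arguments extend to black branes. We use them in that extended form.

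From these inputs we prove (1.1)–(1.3). Numerical data enter only when we apply them to particular dimensions. Equation (1.4) has a different status: it is a perturbative calculation that rests on an adiabatic assumption.

Several ideas have precedents. Negative specific heat is known to imply a negative mode [12], and a counting rule like (1.2) has been obtained for a spherically symmetric hairy black hole [13]. Section 4 implements the principle of exchange of stability [14,5]. The construction in section 5 is modelled on the instability of liquid bridges with several bulges [15].

### Outline

Section 2 sets up the Euclidean and Lorentzian problems, and section 3 relates them. Section 4 treats weak non-uniformity and section 5 arbitrary non-uniformity. Section 6 lists open questions. The passage from negative energy to growing modes is in appendix A.

## 2 Black string perturbations at finite $D$

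We set $16\pi G=1$ and $n=D-4$. The backgrounds are
$$ds^2=-N^2dt^2+g,\qquad g=e^{2a}(dx^2+dz^2)+r^2d\Omega_{n+1},\tag{2.1}$$
where $N,a,r$ depend on $x\ge0$ and $z\sim z+L$. On a static slice $\Sigma$ the Einstein equations are $NR_{ab}=D_aD_bN$ and $\Delta N=0$.

The horizon $B=\{x=0\}$ is totally geodesic, with area $A$ and unit normal $\nu$. On it $N=0$ and $|DN|=\kappa$. The string is non-uniform if $r$ is not constant on $B$, which is measured by $\lambda=\frac12(r_{\max}/r_{\min}-1)$. A string with $j$ periods is symmetric under reflection in each of the $2j$ hypersurfaces $z=z_m=mL/2j$. All perturbations preserve $SO(D-2)$ and $L$.

The Euclidean section $(\mathcal M,\hat g=N^2d\tau^2+g)$, with period $\beta=1/T=2\pi/\kappa$, is complete and Ricci-flat. We write $\langle X,Y\rangle=\beta^{-1}\int_{\mathcal M}X\cdot Y$.

### 2.1 Physical magnitudes

At large $r$ the $z$-dependence decays exponentially, and $N^2\simeq1-c_t/r^n$, $e^{2a}\simeq1+c_z/r^n$. The mass and entropy are [9]
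$$M=\Omega_{n+1}L\,[(n+1)c_t-c_z],\qquad TS=2\kappa A=\Omega_{n+1}L\,nc_t,\tag{2.2}$$
and the free energy is $F=M-TS$.

Let $w$ be the harmonic function on $\mathcal M$ that is odd in $z$, with $w-z$ periodic and decaying. Since $w-z$ has no constant harmonic in $z$, it decays exponentially, and $|\nabla w|^2\simeq1-c_z/r^n$. As in the harmonic-coordinate formula for the mass [16], we integrate Bochner's identity $\frac12\nabla^2|\nabla w|^2=|\nabla\nabla w|^2$. This gives
$$M-(n+1)F=\Omega_{n+1}L\,nc_z=2\|\nabla\nabla w\|^2.\tag{2.3}$$

### 2.2 Euclidean negative modes

Let $\mathcal H$ be the completion, in the norm $\|\nabla H\|$, of the compactly supported, static, spherically symmetric perturbations $H$ of $\hat g$. Define
$$\mathcal L(H)=\tfrac14\langle H,\Delta_LH\rangle,\qquad \Delta_LH_{ab}=-\nabla^2H_{ab}-2R_{acbd}H^{cd}.$$
The curvature is $O(r^{-n-2})$, and Hardy's inequality holds because $n+2\ge3$. So $\mathcal L$ is a compact perturbation of $\frac14\|\nabla H\|^2$.

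Its index, meaning the largest dimension of a subspace on which it is negative definite, is therefore finite. This is $n_E$, the number of negative eigenvalues of $\Delta_L$. The negative modes decay exponentially. They are transverse and traceless, since the scalar and vector Laplacians have no negative spectrum.

Let $E$ be the Einstein tensor and $v=\operatorname{div}H-\frac12\nabla\operatorname{tr}H$. The second-order term of the Euclidean action, divided by $\beta$, is the gauge-invariant form
$$\mathcal I(H)=\tfrac12\langle H,\delta E(H)\rangle=\mathcal L(H)-\tfrac12\|v\|^2-\tfrac18\|\nabla\operatorname{tr}H\|^2.\tag{2.4}$$
We also have
$$\delta R(H)=\operatorname{div}v-\tfrac12\nabla^2\operatorname{tr}H,\qquad \mathcal I(\phi\hat g,H)=-\tfrac{D-2}4\langle\phi,\delta R(H)\rangle,\tag{2.5}$$
and $\delta R(\phi\hat g)=-(D-1)\nabla^2\phi$.

We claim that on $\mathcal S=\{H\in\mathcal H:\delta R(H)=0\}$,
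$$\operatorname{ind}\mathcal I|_{\mathcal S}=n_E.\tag{2.6}$$
The negative modes lie in $\mathcal S$, so the index is at least $n_E$. Now take $H\in\mathcal S$ orthogonal to all of them, so that $\mathcal L(H)\ge0$. Equation (2.5) gives $\|\nabla\operatorname{tr}H\|\le2\|v\|$, hence $\mathcal I(H)\ge-\|v\|^2$.

A compactly supported gauge transformation preserves $\mathcal I$ and the orthogonality, and shifts $v$ by $\nabla^2\xi$. These shifts are dense in $L^2$, since no non-zero $L^2$ vector field is annihilated by $\nabla^2$. So $\|v\|$ can be made arbitrarily small, and $\mathcal I(H)\ge0$. This proves (2.6).

### 2.3 Canonical energy and growing modes

Consider smooth perturbations $h$ of $g$ that satisfy the Hamiltonian constraint $\delta R_g(h)=0$. We require $h=O(r^{-q})$ with $q>n/2$, each derivative gaining one power. They obey the first law, $\delta M=2\kappa\,\delta A$.

Let $U(h)$ be the second-order term of $M-2\kappa A$ along a curve of scalar-flat metrics tangent to $h$. Let $\mathcal X$ be the space of those $h$ for which the perturbed mean curvature $\delta\theta$ of $B$ vanishes. Let $\mathcal X_0\subset\mathcal X$ be the subspace with $\delta A=0$. On $\mathcal X_0$, $U$ is the canonical energy of time-symmetric data, up to normalization [10].

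If $h\in\mathcal X$ and a vector field $\xi$ displaces $B$ by $\zeta\nu$, the second variation of area gives
$$U(h+\pounds_\xi g)=U(h)-\kappa\oint_B\zeta\,\mathcal J\zeta,\qquad \mathcal J=-\Delta_B-R_{\nu\nu}.\tag{2.7}$$
The operator $\mathcal J$ is strictly positive [10, sec. 2.1].

For the dynamics we use [11]. Call an extrinsic curvature $K_{ab}$ *admissible* if it is smooth, satisfies the linearized momentum constraint, has zero tangential trace on $B$, carries no total momentum, and is square integrable together with its weighted derivatives. Prabhu and Wald show the following.

- The kinetic energy is positive, and defines a Hilbert norm on the tensors $2NK\in\mathcal X_0$ modulo gauge.
- The evolution is $\ddot h=-\mathcal Ah$, where $\mathcal A$ is symmetric and its quadratic form is proportional to $U$.
- The spectral solution for a self-adjoint extension of $\mathcal A$ agrees with the solution of the linearized Einstein equations.

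We will see that $U$ has finite index. Then $\mathcal A$ is bounded below, because the $U$-orthogonal projection onto a maximal negative subspace is bounded. Its Friedrichs extension has as many negative eigenvalues $-\Omega^2$ as the index of $U$ on the tensors $2NK$. These are the growing modes.

Ref. [11] does not show that every negative direction in $\mathcal X_0$ can be realized in the form $2NK$. We prove this for black strings in appendix A, so that
$$\mathcal N=\operatorname{ind}U|_{\mathcal X_0}.\tag{2.8}$$
By *stable* we mean $\mathcal N=0$. The conserved canonical energy is then non-negative.

## 3 Negative Modes and Specific Heat

### 3.1 Negative modes and canonical energy

For any static Euclidean metric with $N=0$ and $|DN|=\kappa$ on $B$, the action has the Hamiltonian form
$$I/\beta=M-2\kappa A-\int_\Sigma NR_g.\tag{3.1}$$
Call $H=(\delta N,h)$ an *extension* of $h$ if $\delta N$, $\delta|DN|$ and $h_{xz}$ vanish on $B$. The last condition is a gauge choice. An extension is Lipschitz on $\mathcal M$, and we take it to decay so that it lies in $\mathcal H$. Expanding (3.1) to second order gives, for any extension,
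$$\mathcal I(H)=U(h)\qquad\text{if }\delta R_g(h)=0.\tag{3.2}$$
We use this to map negative directions of each problem into the other.

First let $e$ be a non-zero combination of negative modes, with spatial part $e_\Sigma$. Since $e$ is smooth on $\mathcal M$, we have $\delta\theta(e_\Sigma)=0$. Solve $(D-2)\Delta\phi=\delta R_g(e_\Sigma)$ on $\Sigma$, with $\partial_\nu\phi=0$ on $B$ and $\phi\to0$ at infinity. Then $h=e_\Sigma+\phi g$ lies in $\mathcal X$, and $e+\phi\hat g$ extends it. By (2.5),
$$U(h)=\mathcal I(e)-\tfrac14(D-1)(D-2)\|\nabla\phi\|^2<0.$$
Hence $\operatorname{ind}U|_{\mathcal X}\ge n_E$.

Conversely, take $h\in\mathcal X$. Solve $\delta(\Delta N)=0$ for a decaying $\delta N=u$, with the Neumann condition $\delta|DN|=0$ on $B$. In general $u\neq0$ on $B$, so we move the horizon to where the perturbed lapse vanishes. Choose $\xi$ equal to $-(u/\kappa)\nu$ on $B$, and set
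$$H=(u+\xi\cdot DN,\;h+\pounds_\xi g).$$
The normal derivative of $\xi$ can be chosen to remove the $xz$ component on $B$. Since $\partial_\nu|DN|=0$ there, $H$ is an extension.

The Euclidean scalar curvature is $R_g-2\Delta N/N$, so $H\in\mathcal S$. Equations (3.2) and (2.7) give $\mathcal I(H)\le U(h)$. The map $h\mapsto H$ is linear, so (2.6) yields the opposite inequality. We conclude that
$$\operatorname{ind}U|_{\mathcal X}=n_E.\tag{3.3}$$

### 3.2 Fixing the mass

Since $\mathcal X_0$ has codimension one, it always holds that $n_E-1\le\mathcal N\le n_E$. The specific heat decides between the two values.

Let $\dot h\in\mathcal X$ be tangent to a family of static solutions, with $\dot\kappa$ and $\dot A$ not both zero. Each member is a critical point of $M-2\kappa A$ for its own $\kappa$. Differentiating this condition gives
$$U(\dot h,h)=\dot\kappa\,\delta A(h)\qquad\text{for all }h\in\mathcal X.\tag{3.4}$$

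If $\dot A\ne0$, then $\mathcal X=\mathcal X_0\oplus\mathbb R\dot h$ is a $U$-orthogonal sum and $U(\dot h)=\dot\kappa\dot A$. So $\dot h$ contributes one negative direction exactly when $c_L<0$.

If $\dot A=0$, then $\dot h$ is null on $\mathcal X_0$ but pairs non-trivially with any vector outside it. The two span a plane of index one. Its orthogonal complement lies in $\mathcal X_0$ and has the same index as $\mathcal X_0$, so $\mathcal N=n_E-1$.

This proves (1.2). All the constructions commute with $z\to-z$. Hence (1.2) holds separately for even perturbations, while $\mathcal N=n_E$ for odd ones.

## 4 Weakly Non-Uniform Strings and Dynamical Critical Dimension

### 4.1 The GL point

The proof of (3.3) applies also to the Schwarzschild solution in $D-1$ dimensions. By Birkhoff's theorem, $\mathcal X$ modulo gauge then contains only the mass variation, for which $U<0$. So there is exactly one static spherical negative mode $e$, that of [17], with eigenvalue $-k_{GL}^2$.

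There is no zero mode. It would be transverse and traceless, and by Birkhoff's theorem pure gauge. But a divergence-free radial vector field is singular at the horizon.

On the UBS, a harmonic with wavenumber $k$ adds $k^2$ to $\Delta_L$, and components with a $z$ index obey positive operators. At $L=2\pi j/k_{GL}$ the form $\mathcal L$ therefore has index $2j-1$. Its kernel is spanned by $e\cos k_{GL}z$ and $e\sin k_{GL}z$.

We parametrize the NUBS branch at fixed $L$ by $\epsilon>0$, with $\hat g=\hat g_0+\epsilon\,e\cos k_{GL}z+O(\epsilon^2)$. Dots now denote $d/d\epsilon$, and a subscript $u$ refers to the UBS. The thermodynamic quantities are even in $\epsilon$. We take $\epsilon$ small, with $\dot M\ne0$ and $\dot\beta\ne0$.

The first law gives $F-F_u(\beta)=O(\epsilon^4)$, and $M_u=(n+1)F_u$. At first order, $\nabla\nabla w=\frac12\epsilon\,\partial_z(e\cos k_{GL}z)$. Hence (2.3) implies
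$$M-M_u(\beta)=\gamma\epsilon^2+O(\epsilon^4),\qquad\gamma=\tfrac12\|\partial_z(e\cos k_{GL}z)\|^2>0.\tag{4.1}$$

### 4.2 Negative modes of the NUBS

Fix a reflection-invariant complement $\mathcal H'$ of the kernel at $\epsilon=0$. For small $\epsilon$, $\mathcal L$ remains uniformly invertible on $\mathcal H'$, with index $2j-1$. Eliminating $\mathcal H'$ leaves a $2\times2$ reduced form, which is diagonal by parity.

The odd entry vanishes, because $\nabla\nabla w$ is a non-zero odd solution of $\Delta_LH=0$. This is the translation mode. It remains to find the sign of the even entry.

Give $\tau$ a fixed coordinate period. The tangent $\dot{\hat g}$ solves the linearized equations, but it does not decay, since it changes $\beta$. Let $Z_0=\partial_\beta\hat g_u$ at the GL point. Write it as $(2/\beta)\chi\,\hat g_{\tau\tau}d\tau^2+Z'$, where the cutoff $\chi$ vanishes near $B$ and equals one at large $r$.

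Define $Z$ on the NUBS by the same expression, keeping the mixed components of $Z'$ fixed. The first term is an exact solution at large $r$, and $Z'=O(r^{-n})$. Therefore $\delta E(Z)=O(\epsilon\,r^{-2n-2})$. The combination
$$W=\dot{\hat g}-\dot\beta Z$$
lies in $\mathcal H$ and satisfies $\delta E(W)=-\dot\beta\,\delta E(Z)$.

The first variation of the action is $\delta I=M\,\delta\beta+\beta\langle E,\delta\hat g\rangle$. Equating its mixed second derivatives along $\dot{\hat g}$ and $Z$ gives
$$\beta\langle\delta E(Z),\dot{\hat g}\rangle=\dot M-\dot\beta\,\delta_ZM=2\gamma\epsilon+O(\epsilon^2).$$
Here we used (4.1), $\delta_ZM=M_u'(\beta)+O(\epsilon)$ and $\dot\beta=O(\epsilon)$. Since $\langle Z,\delta E(Z)\rangle=O(\epsilon)$, we find
$$\mathcal I(W)=-\frac{\gamma\epsilon\dot\beta}{\beta}\,[1+O(\epsilon)],\qquad\mathcal I(W,Y)=O(\epsilon\dot\beta)\,\|\nabla Y\|\tag{4.2}$$
for all $Y\in\mathcal H$.

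As in section 2.2, a gauge transformation makes $\|v(W)\|$ as small as we wish. Equation (2.5) then gives $\|\nabla\operatorname{tr}W\|=O(\epsilon\dot\beta)$. By (2.4), the estimates (4.2) hold also with $\mathcal L$ in place of $\mathcal I$.

Eliminating $\mathcal H'$ corrects $\mathcal L(W)$ only by $O(\epsilon^2\dot\beta^2)$. The even entry therefore has the sign of $-\dot\beta$, and
$$n_E=\begin{cases}2j-1&\dot\beta<0,\\2j&\dot\beta>0.\end{cases}\tag{4.3}$$

### 4.3 Dynamical critical dimension

By (4.1), $\dot M>M_u'(\beta)\dot\beta$ with $M_u'>0$. This excludes the combination $\dot M<0$, $\dot\beta>0$. For the other three, (4.3) and (1.2) give:

| $\dot M$ | $\dot\beta$ | $n_E$ | $c_L$ | $\mathcal N$ | Dimensions [4–6,8] |
|---|---|---|---|---|---|
| $+$ | $+$ | $2j$ | $-$ | $2j-1$ | $D\le12$ |
| $+$ | $-$ | $2j-1$ | $+$ | $2j-1$ | $D=13$ |
| $-$ | $-$ | $2j-1$ | $-$ | $2j-2$ | $D\ge14$ |

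This proves (1.1). Only the last column relies on numerical or large-$D$ results.

The dynamical stability is thus fixed by the sign of $\dot M$ alone. Between $D=12$ and $D=13$ a negative mode disappears, but the specific heat changes sign at the same time, so $\mathcal N$ is unaffected.

### 4.4 The slow quasinormal mode

We now compute the frequency for $j=1$. We assume that the slow mode evolves adiabatically along the soft direction of $U$, and that its radiation to infinity is negligible. The latter is expected because the dominant harmonic is a massive Kaluza-Klein mode. We do not prove these assumptions, and no other result depends on them.

Use $\lambda$ as the parameter of the branch. Let $h_u\in\mathcal X$ have $\delta A=1$ and reduce at $\lambda=0$ to the tangent of the UBS family. The soft direction in $\mathcal X_0$ is $h_s=\dot h-\dot A\,h_u$. By (3.4), at leading order,
$$U(h_s)=-\dot A\,\frac{d}{d\lambda}\big[\kappa-\kappa_u(A)\big].$$
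For $\Delta A=A-A_u(M)$, the first law gives $d\Delta A/d\lambda\simeq-\dot A(\kappa-\kappa_u)/\kappa$. Since $\kappa-\kappa_u\propto\lambda^2$ and $\Delta A\propto\lambda^4$,
$$U(h_s)=8\kappa\,\Delta A/\lambda^2.\tag{4.4}$$

On the horizon $h_s$ has $\delta r/r=\cos k_{GL}z$. In the gauge that preserves the area element, the proper length along $z$ changes by $-(n+1)\,\delta r/r$. A mode $b(t)h_s$ with $b\propto e^{\Omega t}$ therefore has shear
$$\sigma_{ab}\sigma^{ab}=(n+1)(n+2)\,\Omega^2b^2\cos^2k_{GL}z.$$
For $|\Omega|\ll\kappa$, the Raychaudhuri equation gives $dA/dt=\kappa^{-1}\oint\sigma_{ab}\sigma^{ab}$. At constant mass, $d(Ub^2)/dt=-2\kappa\,dA/dt$. Hence
$$2\Omega\,U(h_s)=-(n+1)(n+2)\,A\,\Omega^2,$$
and (4.4) yields (1.4).

Ref. [8] provides an independent test. In terms of its parameter $\hat\epsilon$, its static solutions have $\kappa\simeq n/2$ and
$$\frac{\Delta S}{S}=\frac{\hat\epsilon^4}{96n}\Big(1-\frac7n-\frac{22}{n^2}+\dots\Big),\qquad\lambda=\frac{\hat\epsilon}{n}\Big(1+\frac{\zeta(2)}{n^2}+\dots\Big).$$
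Substituting in (1.4),
$$\begin{aligned}\Omega&=-\frac{\hat\epsilon^2}{12}\,\frac{n^2}{(n+1)(n+2)}\Big(1-\frac7n-\frac{22}{n^2}+\dots\Big)\Big(1-\frac{2\zeta(2)}{n^2}+\dots\Big)\\&=-\frac{\hat\epsilon^2}{12}\Big(1-\frac{10}n+\frac{6-2\zeta(2)}{n^2}+\dots\Big).\end{aligned}$$
This is precisely the frequency obtained in sec. 4.2 of [8] from the time-dependent equations. According to (1.4), the slight differences between the critical dimensions found there are effects of truncation.

## 5 Highly non-uniform black strings

### 5.1 Inserting and removing slabs

Let $P_m\subset\mathcal M$ be the totally geodesic hypersurface $z=z_m$, and $s$ the signed distance to it. In Gaussian coordinates, the Einstein equations on $P_m$ give
$$\partial_s\hat g_{ab}=0,\qquad\partial_s^2\hat g_{ab}=2R^{(m)}_{ab},\qquad\hat g^{ab}R^{(m)}_{ab}=0,\tag{5.1}$$
where $R^{(m)}_{ab}$ is the Ricci tensor of $P_m$.

For a NUBS, $R^{(m)}_{ab}$ does not vanish identically. If it did, the Gaussian evolution equations would make all $s$-derivatives of $\hat g$ vanish on $P_m$. Einstein metrics are analytic [18], so $\hat g$ would be a product near $P_m$. Then $r$ would be constant on an open part of $B$, and hence on all of it.

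We perturb the solution by inserting thin slabs at some of the $P_m$ and removing them at others, keeping $L$ fixed. Define
$$V=e^{-a}\big(\partial_z+y(z)\,\partial_xa\;\partial_x\big),\qquad y(z)=\frac{L}{4\pi j}\sin\frac{4\pi jz}{L}.$$
Since $y(z_m)=0$ and $y'(z_m)=1$, the tensor $\pounds_V\hat g$ vanishes on each $P_m$, and $V=\partial_s+O(s^2)$ there. At infinity $\pounds_V\hat g=O(r^{-n-1})$. For constants $c=(c_0,\dots,c_{2j-1})$ set
$$H_c=c_m\,\pounds_V\hat g\qquad\text{for }z_m<z<z_{m+1}.\tag{5.2}$$

This tensor is Lipschitz and belongs to $\mathcal H$. It is pure gauge between the hypersurfaces, so its linearized curvature comes only from the jumps of $\partial_sH_c$. By (5.1),
$$\delta R_{ab}(H_c)=-\sum_m(c_m-c_{m-1})\,R^{(m)}_{ab}\,\delta(s).$$
The trace vanishes, so $H_c\in\mathcal S$. Moreover, for every $Y\in\mathcal H$,
$$\mathcal I(H_c,Y)=-\frac1{2\beta}\sum_m(c_m-c_{m-1})\int_{P_m}R^{(m)}_{ab}\,Y^{ab}.\tag{5.3}$$

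Equation (5.3) has two consequences. First, $\mathcal I(H_c,H_{c'})=0$, because $H_{c'}$ vanishes on every $P_m$.

Second, if $c$ is not constant, $\mathcal I(H_c,\cdot)$ is a non-zero functional on $\mathcal H$. It remains non-zero on $\mathcal S$. Indeed, any $Y$ can be brought into $\mathcal S$ by adding some $\phi\hat g$, and by (2.5) this does not change $\mathcal I(H_c,Y)$.

Choose $2j-1$ vectors $c$ that are independent modulo constants, and call the corresponding tensors $H_i$. There are then $Y_k\in\mathcal S$ with $\mathcal I(H_i,Y_k)=\delta_{ik}$. On their joint span $\mathcal I$ has the matrix
$$\begin{pmatrix}0&\mathbb 1\\\mathbb 1&*\end{pmatrix},$$
which has $2j-1$ negative eigenvalues. By (2.6), $n_E\ge2j-1$, and section 3.2 gives (1.3). The last two rows of the table in section 4.3 show that both bounds are attained.

### 5.2 Odd perturbations

Numerical constructions usually impose reflection symmetry, so it is useful to control the odd sector by the even one. For $j=1$ we show that
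$$n_E^{\rm even}\ge n_E^{\rm odd}+1.\tag{5.4}$$

Let $e$ be a non-zero combination of odd negative modes. On each $P_m$ its only non-zero component is $e_{sx}$. So we can write $e_{sa}=-2\partial_af$, with $f(x)$ decaying exponentially. Since $e$ is transverse and traceless, it changes the mean curvature of $P_m$ by
$$\tfrac12\partial_s\operatorname{tr}_Pe-\nabla^ae_{sa}=\Delta_Pf.$$

Add the odd gauge transformation that equals $\xi=f\partial_s+s\,\nabla_Pf$ near $P_m$. It cancels $e_{sa}$ and changes the mean curvature by $-\Delta_Pf$. The result $e'$ vanishes on $P_m$ and satisfies $\partial_s\operatorname{tr}_Pe'=0$ there.

Now reverse the sign of $e'$ on half of the circle. The resulting tensor $\tilde e$ is even and Lipschitz. No delta function appears in its scalar curvature, so $\tilde e\in\mathcal S$, and $\mathcal I(\tilde e)=\mathcal I(e)<0$.

By (5.3), $\tilde e$ is $\mathcal I$-orthogonal to the even tensor $H_{(1,-1)}$. The argument of section 5.1, applied in the orthogonal complement of all the $\tilde e$, supplies one more negative direction. This proves (5.4).

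### 5.3 Stability along the branches

Ref. [7] computed the negative modes and the specific heat along the fundamental branch in $D=11,\dots,15$. We read its counts as referring to the even sector. Equation (1.2) converts them into numbers of growing modes:

| $D$ | Range | $n_E^{\rm even}$ [7] | $c_L$ [7] | $\mathcal N^{\rm even}$ |
|---|---|---|---|---|
| 11 | all computed | 2 | $-$ | 1 |
| 12 | $\lambda<0.258$ | 2 | $-$ | 1 |
| 12 | $0.258<\lambda<0.332$ | 1 | $+$ | 1 |
| 12 | $\lambda>0.332$ | 1 | $-$ | 0 |
| 13 | $\lambda<0.135$ | 1 | $+$ | 1 |
| 13 | $\lambda>0.135$ | 1 | $-$ | 0 |
| 14, 15 | all computed | 1 | $-$ | 0 |

Wherever $n_E^{\rm even}=1$, (5.4) excludes odd negative modes. Given the data of [7], the computed solutions in the rows with $\mathcal N^{\rm even}=0$ are therefore stable against all spherically symmetric perturbations. In the two rows with $c_L>0$, instability follows from (1.3) without any computation of modes.

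Equation (1.2) also sharpens the turning-point method [19]. Suppose that the mass has an extremum at which the translation is the only zero mode of $\Delta_L$. Then $n_E$ is locally constant while $c_L$ changes sign. So $\mathcal N$ jumps by exactly one, and is larger on the side with $c_L>0$. Ref. [8] could locate the change of stability at the mass maximum only approximately.

## 6 Final remarks and outlook

The spherically symmetric stability of a NUBS is determined by static information. Near the GL point, the sign of the mass correction suffices. Elsewhere one needs only the negative modes and the specific heat. A stable NUBS must have a single period and $c_L\le0$.

We have not addressed non-spherical perturbations or non-linear stability. Nor have we proved that $n_E$ stays equal to one along the entire branch in $D\ge14$. For that we rely on numerical results within their range.

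The slab construction needs only Ricci-flatness and reflection symmetry, so it should apply to localized black holes as well. Appendix A would have to be adapted to the presence of an axis.

## A From negative energy to growing modes

We prove (2.8). Given $h\in\mathcal X_0$, we construct admissible $K$, depending linearly on $h$, with $U(2NK)$ arbitrarily close to $U(h)$. By linearity, this applies at once to any finite-dimensional negative subspace.

### A.1 Making the perturbation vanish on the horizon

Since $\delta A=0$, a diffeomorphism of $B$ removes the tangential trace of $h$ on $B$. The normal derivative of the gauge vector can be chosen to remove the normal components. What remains on $B$ is a traceless tangential tensor $t_{ab}$. Extend it off $B$ with mixed components independent of $x$.

Let $\chi_\delta(x)$ equal one for $x<\delta^2$ and zero for $x>\delta$, with $|x\chi_\delta'|\le C/|\log\delta|$. Let $\chi_R$ be a cutoff at $x\sim R$. Define
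$$h'=\chi_R\,(h-\chi_\delta t)+\phi g,$$
where $\phi$ restores the constraint $\delta R_g=0$ and vanishes on $B$ and at infinity. Then $h'=0$ on $B$.

Because $t$ is traceless and tangential, $\chi_\delta''$ does not appear in $\delta R_g(\chi_\delta t)$. The factor $\chi_\delta'$ appears only multiplied by the extrinsic curvature of the surfaces of constant $x$, which is $O(x)$. So the source for $\phi$ near $B$ is bounded and has shrinking support. The source at $x\sim R$ contributes Dirichlet energy $O(R^{n-2q})$.

As $\delta\to0$ and $R\to\infty$, it follows that $\phi\to0$ in the Dirichlet norm, and in $C^1$ near $B$ by elliptic estimates.

Since $N\simeq\kappa e^ax$, we also have $\|\nabla(\chi_\delta t)\|^2=O(1/|\log\delta|)$. If $H$ extends $h$, then $\chi_R(H-\chi_\delta t)+\phi\hat g$ extends $h'$ and converges to $H$ in $\mathcal H$. By (3.2), $U(h')\to U(h)$.

The mean curvature $\delta\theta(h')=\frac12(D-2)\,\partial_\nu\phi$ tends to zero. We remove it by displacing $B$ by $\zeta=-\mathcal J^{-1}\delta\theta$. Since $B$ is totally geodesic, the displacement can be extended so that $\pounds_\xi g=0$ on $B$. By (2.7), the change in $U$ tends to zero.

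Finally, the first law gives $\delta M=0$. So the harmonic function $\phi$ has no flux at infinity, and it decays exponentially. We may therefore assume that $h\in\mathcal X_0$ vanishes on $B$ and decays exponentially.

### A.2 Solving the momentum constraint

For a one-form $\alpha$ with $\mathcal F=d\alpha$, set
$$K=\frac1{2N}\big(h-\pounds_{N^2\alpha}\,g\big).\tag{A.1}$$
With the static equations, the momentum constraint $D^a(K_{ab}-g_{ab}\operatorname{tr}K)=0$ becomes
$$D^a(N^3\mathcal F_{ab})=J_b,$$
$$J_b=N(D^ah_{ab}-D_b\operatorname{tr}h)-h_{ab}D^aN+\operatorname{tr}h\,D_bN.$$
The current is conserved, since $D^bJ_b=N\,\delta R_g(h)=0$. As $h$ vanishes on $B$, the terms linear in $x$ cancel and $J=O(x^2)$.

On the two-dimensional $(x,z)$ space this Maxwell equation is solved by quadrature:
$$\sqrt g\,N^3\mathcal F^{xz}=\int_0^x\sqrt g\,J^z\,dx,\qquad\alpha=\Big(\int_0^x\mathcal F_{xz}\,dx\Big)dz.$$
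The first integral is $O(x^3)$, so $\mathcal F$, $\alpha$ and $K$ are smooth up to $B$. The tangential trace of $K$ on $B$ is $\delta\theta(h)/\kappa=0$.

At infinity $J$ decays exponentially and $\mathcal F=O(r^{-n-1})$. After subtracting an exact form supported at large $x$, $\alpha$ tends to a constant multiple of $dz$. Then $K=O(r^{-n-1})$, which is square integrable.

We can still add a multiple of the closed form $dz$ to $\alpha$. This shifts $K_{xz}$ by a multiple of
$$\partial_xN-N\partial_xa\simeq\frac{n(c_t+c_z)}{2r^{n+1}}.$$
Equations (2.2) and (2.3) give $c_t>0$ and $c_z\ge0$, so this freedom can be used to cancel the total momentum.

The resulting $K$ is admissible. By (A.1), $2NK$ differs from $h$ by a diffeomorphism that fixes $B$ and tends to a translation at infinity. Hence $U(2NK)=U(h)$, which proves (2.8).
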